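\documentclass[12pt, reqno]{amsart}
\usepackage[a4paper, margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mb}[1]{{\mathbb{#1}}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\mrm}[1]{{\mathrm{#1}}}
\newcommand{\mhm}{\mrm{MHM}}
\newcommand{\sig}{\chi^{\mathit{sig}}}
\newcommand{\hod}{\chi^{H}}
\newcommand{\Lotimes}{\overset{\mrm{L}}{\otimes}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The Hodge-theoretic unitarity criterion]{A short proof of the Hodge-theoretic unitarity criterion for real groups}
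\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Davis and Vilonen that the Hodge filtration decides whether an irreducible Hermitian Harish-Chandra module with real infinitesimal character is unitary. Two steps differ from the original argument. First, we deduce cohomology vanishing for the Hodge filtration from Saito's strictness theorem, by tensoring with explicit rank one Hodge modules on the flag variety. Second, we start the comparison of Hodge filtrations and signatures from parameters at infinity, where the Hermitian forms can be read off from an integral. As a result, we need neither the big pro-projective, nor global generation of the Hodge filtration, nor the theory of tempered representations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Schmid and Vilonen \cite{SV} used Saito's mixed Hodge modules to put a canonical filtration on each irreducible Harish-Chandra module with real infinitesimal character, and conjectured that this filtration detects unitarity. Davis and Vilonen \cite{DV} proved the resulting criterion for all real reductive groups. The purpose of this paper is to give a simpler proof of their theorem in the same generality.

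The proof in \cite{DV}, the only one we know of, follows a plan of Adams, Trapa and Vogan \cite{ATV} modeled on the unitarity algorithm of \cite{ALTV}. One deforms the representation, checks that the Hodge filtration and the signature jump in the same way at each wall, and stops at a tempered representation. Much of the work goes into two inputs. One is a cohomology vanishing theorem, which is needed to pass from sheaves to representations. The other is the tempered case, which in turn depends on a global generation theorem. We keep the deformation argument, give a new proof of the vanishing theorem, and do without the tempered case.

We start with the vanishing theorem. Let $G$ be a connected complex reductive group with flag variety $\mc{B}$ of dimension $n$. For a real weight $\lambda$, let $\mhm(\mc{D}_\lambda)$ be the category of twisted mixed Hodge modules on $\mc{B}$ with infinitesimal character $\lambda$.

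\begin{thm}[{\cite[Theorem 1.3]{DV}}] \label{thm:vanishing}
If $\lambda$ is dominant and $\mc{M} \in \mhm(\mc{D}_\lambda)$, then $\mrm{H}^i(\mc{B}, F_p\mc{M}) = 0$ for all $i > 0$ and all $p$.
\end{thm}

In \cite{DV}, this is proved by computing the Hodge filtration on the big pro-projective of category $\mc{O}$, convolving with it, and applying a monodromic Kodaira vanishing theorem, with a separate analysis of stalks at singular $\lambda$. We reduce in a few lines to $\lambda = 0$, and there we use the following module. Take $G$ semisimple, let $\mf{t} \oplus \mf{n}$ be a Borel subalgebra, and set
\[ \mf{r} = \mf{t} \oplus [\mf{n}, \mf{n}], \qquad \nu(x) = \tfrac12 \tr \ad_\mf{r}(x) \quad (x \in \mf{r}). \]
The Lie algebra $\mf{r}$ has dimension $n$ and has an open orbit on $\mc{B}$.

\begin{thm} \label{thm:koszul}
The module
\[ \mc{K} = \mc{D}_0 \Big/ \sum_{x \in \mf{r}} \mc{D}_0\,(x + \nu(x)) \]
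is the clean extension of a rank one unitary local system on the open orbit. Its Hodge filtration is the filtration by order of differential operators, and $\Gr^F\mc{K} = \mc{O}_{T^*\mc{B}} \Lotimes_{\Sym \mf{r}} \mb{C}$.
\end{thm}

Tensoring with $\mc{K}$ turns the Koszul complex of $\mf{r}$ into a graded de Rham complex, so Theorem \ref{thm:vanishing} follows from Saito's strictness theorem and Nakayama's lemma. Both theorems are proved in \S\ref{sec:vanishing}.

We now pass to real groups. As in \cite{DV}, let $G_\mb{R}$ be a finite cover of a union of connected components of a real form of $G$. Let $\theta$ be a Cartan involution and $K$ the complexification of the corresponding maximal compact subgroup. An irreducible $(\mf{g}, K)$-module $V$ with real infinitesimal character is of the form $\Gamma(\mc{M})$ for a unique dominant $\lambda$ and a unique irreducible $K$-equivariant $\mc{D}_\lambda$-module $\mc{M}$. The latter has a standard Hodge module structure, and $F_pV = \Gamma(F_p\mc{M})$. If $V$ is Hermitian, then $\theta$ lifts to an involution of $V$, unique up to sign. The main theorem is the following.

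\begin{thm}[{\cite[Theorem 1.8]{DV}}] \label{thm:main}
Let $V$ be an irreducible Hermitian Harish-Chandra module with real infinitesimal character. Then $\theta$ preserves $F_\bullet V$. The module $V$ is unitary if and only if one of the two involutions $\pm\theta$ acts by $(-1)^p$ on $\Gr^F_pV$ for every $p$.
\end{thm}

As in \cite{ATV, DV}, we deduce this from an equality between a signature character and a Hodge character (Theorem \ref{thm:index}). The difference of the two characters is unchanged by deformation, and there are three cases, according to the $K$-orbit on which $\mc{M}$ lives. If the orbit has a complex descent, we deform to a parameter at which there are no global sections. If it is the open orbit of a split group, we deform to infinity, where any given $K$-type becomes square-integrable. Every other orbit lies over a closed orbit in a proper partial flag variety. There a Hodge index argument reduces the problem to a generalized Verma module, and a second deformation to infinity reduces it to a Levi subgroup.

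We use no result of \cite{DV} without proving it. The substantial inputs are Saito's theory, Beilinson-Bernstein localization, and the polarized Jantzen theorem of the earlier paper \cite{DV1}, recalled as Theorem \ref{thm:jantzen}. The proof in \cite{DV} uses all three as well, the last in a generalized form that we do not need. We do not reprove the global generation theorem of \cite{DV}, and we do not address the stronger signature conjecture of \cite{SV}.

Several ideas are borrowed. The idea that vanishing should come from a Hodge module with a Koszul resolution is from \cite{DV}, where the statement about the big pro-projective is attributed to Bezrukavnikov. The use of self-duality to identify its filtration is from \cite{DV2}; see \cite{CNS} for related results on free divisors. The Nakayama step is modeled on the case of abelian varieties \cite{PS}. Section \ref{sec:walls} is a version of the wall crossing of \cite{DV}, cut down to what is needed for characters. Section \ref{subsec:induced} is a geometric form of Wallach's proof \cite{W} of Vogan's unitarity theorem \cite{V}. What we believe to be new is the module $\mc{K}$, the resulting proof of Theorem \ref{thm:vanishing}, and the use of these base cases in place of tempered representations.

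\subsection{Conventions}

We work with left algebraic $\mc{D}$-modules and with complex mixed Hodge modules \cite{SS}; see \cite[Appendix A]{DV1} for their relation to Saito's theory \cite{S1, S2}. The module $\mc{O}_X$ has weight $\dim X$ and its filtration jumps at $0$. The Tate twist satisfies $F_p(\mc{M}(-k)) = F_{p+k}\mc{M}$. We write $f_\bullet$ for the direct image of sheaves. The signature of a Hermitian form is the number of positive eigenvalues minus the number of negative ones.

\subsection{Outline of the paper}

We collect background in \S\ref{sec:background} and prove Theorems \ref{thm:vanishing} and \ref{thm:koszul} in \S\ref{sec:vanishing}. In \S\ref{sec:hc}, we state the character identity and derive Theorem \ref{thm:main} from it. We treat wall crossing in \S\ref{sec:walls} and prove the character identity in \S\ref{sec:proof}.

\section{Twisted Hodge modules and Hermitian forms} \label{sec:background}

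In this section, we list the facts about Hodge modules that we use (\S\ref{subsec:mhm}), fix notation for the flag variety (\S\ref{subsec:flag}), and show that the integral of a polarization is non-degenerate (\S\ref{subsec:forms}).

\subsection{Mixed Hodge modules} \label{subsec:mhm}

Let $X$ be a smooth variety, $H$ a torus, $\tilde{X} \to X$ an $H$-torsor and $\mu \in \mb{X}^*(H) \otimes \mb{R}$. A \emph{$\mu$-twisted mixed Hodge module} on $X$ is a mixed Hodge module on $\tilde{X}$ whose underlying $\mc{D}$-module descends to a $\mu$-twisted $\mc{D}$-module on $X$ \cite[\S\S 2.1--2.3]{DV1}. Locally on $X$ it is an ordinary mixed Hodge module, and we always index filtrations and weights on $X$.

For integral $\mu$, the line bundle $\mc{O}(\mu)$ is $\mu$-twisted. If $f$ is a nowhere vanishing section of $\mc{O}(\mu)$ and $a \in \mb{R}$, then $f^a\mc{M}$ is a Hodge module with the same filtered $\mc{O}$-module as $\mc{M}$. Its twist is increased by $a\mu$, and its polarization, if any, is multiplied by $|f|^{2a}$.

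We use the following standard facts \cite{S1, S2, SS}, together with the definition of the extension functors, which is recalled in the proof of Lemma \ref{lem:lattices}.

\begin{enumerate}
\item[(H1)] Morphisms are strict for $F$. Projective direct images are computed by the filtered relative de Rham complex and are strict. In particular, if $X$ is projective and $\mc{M}$ is untwisted, then
\[ \mb{H}^i(X, \Gr^F\DR\mc{M}) = \Gr^F\mb{H}^i(X, \DR\mc{M}). \]
Here $\DR\mc{M}$ lies in degrees $\leq 0$. The direct image of a polarization is defined by integration over the fibers and is compatible with composition.
\item[(H2)] The filtered dual of a mixed Hodge module underlies its dual as a mixed Hodge module.
\item[(H3)] If the characteristic varieties of $\mc{M}$ and $\mc{N}$ meet only in the zero section, then $\mc{M} \otimes_\mc{O} \mc{N}$ is a mixed Hodge module, with the sum of the twists, and
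\[ \Gr^F(\mc{M} \otimes_\mc{O} \mc{N}) = \Gr^F\mc{M} \Lotimes_\mc{O} \Gr^F\mc{N}. \]
This is non-characteristic restriction of $\mc{M} \boxtimes \mc{N}$ to the diagonal.
\item[(H4)] Let $j \colon Q \to X$ be a smooth locally closed subvariety of codimension $c$ and $\gamma$ a unitary twisted local system on $Q$. Then $j_{!*}\gamma$ has a \emph{standard} structure of Hodge module of weight $\dim Q$, with a polarization $S$, whose lowest Hodge piece is $F_c$. The sheaf $\omega_X \otimes F_c\,j_{!*}\gamma$ consists of the $\gamma$-valued top degree forms on $Q$ that are locally square-integrable on $\bar{Q}$. For a section $u$ of this sheaf, $S(u, \bar{u})$ is the positive measure $|u|^2$. See \cite{S3}, \cite{SY} and \cite[Proposition 4.7]{DV1}.
\end{enumerate}

\subsection{The flag variety} \label{subsec:flag}

Let $H$ be the universal Cartan of $G$ and $\tilde{\mc{B}} \to \mc{B}$ the base affine space. We call the roots of the Borel subgroup $B_x$ attached to $x \in \mc{B}$ negative, so that $\mc{O}(\mu)$ is globally generated for $\mu$ dominant and $\omega_\mc{B} = \mc{O}(-2\rho)$. The sheaf $\mc{D}_\lambda$ and the category $\mhm(\mc{D}_\lambda)$ refer to the twist $\lambda - \rho$. A weight $\lambda \in \mb{X}^*(H) \otimes \mb{R}$ is \emph{dominant} if $\langle \lambda, \check\alpha \rangle \geq 0$ for all positive roots $\alpha$. By \cite{BB1}, $\mc{D}_\lambda$-modules have no higher cohomology when $\lambda$ is dominant. If $\lambda$ is also regular, $\Gamma$ sends irreducible $\mc{D}_\lambda$-modules to irreducible $\mf{g}$-modules.

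\subsection{Integrating the polarization} \label{subsec:forms}

Fix a compact real form $U_\mb{R} \subset G$, with Lie algebra $\mf{u}_\mb{R}$. A polarization $S$ of $\mc{M} \in \mhm(\mc{D}_\lambda)$ takes values in distribution sections of the real line bundle $|\mc{O}(\lambda - \rho)|^2$. Let $\eta_\lambda$ be the product of the $U_\mb{R}$-invariant measure on $\mc{B}$ and the invariant trivialization of the dual of this bundle, normalized to depend multiplicatively on $\lambda - \rho$. Following \cite{SV}, put
\[ \Gamma(S)(u, v) = \int_\mc{B} S(u, \bar{v})\,\eta_\lambda \qquad (u, v \in \Gamma(\mc{M})). \]
This is a $\mf{u}_\mb{R}$-invariant Hermitian form.

\begin{lem} \label{lem:nondegenerate}
Let $\lambda$ be dominant and let $\mc{M} = j_{!*}\gamma \in \mhm(\mc{D}_\lambda)$ with $\gamma$ unitary. Then $\Gamma(S)$ is non-degenerate.
\end{lem}
\begin{proof}
We use the Casimir argument of \cite{BB1}. We may assume that $\mc{M}$ is irreducible. Choose a regular dominant character $\xi$ so large that the lowest Hodge piece of $\mc{M}(\xi) = \mc{M} \otimes \mc{O}(\xi)$ has a non-zero section. By (H4), the form on $\Gamma(\mc{M}(\xi))$ is non-zero. It is therefore non-degenerate, as this $\mf{g}$-module is irreducible.

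Let $e_l$ be an orthonormal basis of $E = \Gamma(\mc{O}(\xi))$. The map
\[ \mc{M} \to \mc{M}(\xi) \otimes E^*, \qquad u \mapsto \sum_l e_l u \otimes e_l^* \]
is $\mf{g}$-linear. On global sections it is an isometry up to a positive scalar, because $\sum_l |e_l|^2$ is $U_\mb{R}$-invariant. Its cokernel is filtered by sheaves $\mc{M}(\beta)$, with $\beta$ a non-zero sum of positive roots. The Casimir operator acts on $\mc{M}(\beta)$ by $|\lambda + \beta|^2 - |\rho|^2$, which is larger than $|\lambda|^2 - |\rho|^2$. So $\Gamma(\mc{M})$ is one of the finitely many generalized eigenspaces of the Casimir on $\Gamma(\mc{M}(\xi)) \otimes E^*$. The Casimir is self-adjoint with real eigenvalues, so these spaces are mutually orthogonal. Hence each of them is non-degenerate.
\end{proof}

\section{Cohomology vanishing} \label{sec:vanishing}

In this section, we prove Theorems \ref{thm:vanishing} and \ref{thm:koszul}. Only the class of $\lambda$ in $\mrm{Pic}(\mc{B}) \otimes \mb{R}$ matters, so we take $G$ semisimple and simply connected. Since Hodge filtrations are bounded below, it suffices to show that $\Gr^F\mc{M}$ has no higher cohomology.

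By Kleiman's transversality theorem, a general $G$-translate of one stratification of $\mc{B}$ is transverse to any other given stratification. So (H3) applies to any two Hodge modules on $\mc{B}$, once one of them is replaced by a general translate.

\subsection{Reduction to $\lambda = 0$} \label{subsec:reduction}

Write $\lambda = \sum_l \epsilon_l\mu_l$, where the $\mu_l$ are non-zero dominant characters and $0 < \epsilon_l < 1$. By Bertini's theorem, general sections $f_l$ of the $\mc{O}(\mu_l)$ define a reduced divisor with simple normal crossings. Let $\mc{L}$ be the intermediate extension of the local system $\mc{O} \cdot \prod_l f_l^{-\epsilon_l}$ on its complement. This module has twist $-\lambda$, and $\Gr^F_0\mc{L} \cong \mc{O}_\mc{B}$ by (H4).

After translating $\mc{L}$, we have $\mc{M} \otimes \mc{L} \in \mhm(\mc{D}_0)$ and
\[ \Gr^F_p(\mc{M} \otimes \mc{L}) = \bigoplus_{k \geq 0} \Gr^F_{p-k}\mc{M} \otimes \Gr^F_k\mc{L}. \]
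Thus $\Gr^F_p\mc{M}$ is a direct summand of $\Gr^F_p(\mc{M} \otimes \mc{L})$ as an $\mc{O}$-module. It is therefore enough to prove Theorem \ref{thm:vanishing} for $\lambda = 0$.

\subsection{Proof of Theorem \ref{thm:koszul}} \label{subsec:koszul}

Let $B = TN$ be the Borel subgroup with Lie algebra $\mf{t} \oplus \mf{n}$, and let $R = T \cdot [N, N]$. Let $\Pi$ be the set of simple roots of $T$ in $\mf{n}$, with root subgroups $u_\alpha \colon \mb{C} \to N$, and let $\rho_N$ be half the sum of the roots in $\mf{n}$. Then $\nu = \rho_N - \frac12\sum_{\alpha \in \Pi}\alpha$.

The group $N/[N,N]$ has coordinates $z_\alpha$, $\alpha \in \Pi$, which $T$ scales independently. By the Bruhat decomposition, every $R$-orbit on $\mc{B}$ therefore contains a point
\begin{equation} \label{eq:points}
b = \prod_{\alpha \in J} u_\alpha(1) \cdot wB,
\end{equation}
where $J$ is a set of simple roots whose root subgroups do not fix $wB$. In particular, there are finitely many orbits. The case $J = \Pi$ forces $wB$ to lie in the big cell and gives the open orbit $j \colon \Omega \to \mc{B}$.

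Wedging the vector fields given by a basis of $\mf{r}$, we obtain a section $\Delta$ of the ample bundle $\omega_\mc{B}^{-1}$ that vanishes exactly outside $\Omega$. So $\Omega$ is affine. Recall that $\mc{D}_0$ is the sheaf of differential operators on $\omega_\mc{B}^{1/2}$. The two-valued section
\[ \kappa = \Delta^{-1/2} \]
of $\omega_\mc{B}^{1/2}$ is killed by $x + \nu(x)$ for all $x \in \mf{r}$. Hence $j^*\mc{K}$ is the rank one unitary local system $\mc{O}_\Omega\kappa$. Let $F'$ denote the order filtration on $\mc{K}$.

\begin{lem} \label{lem:resolution}
We have $\Gr^{F'}\mc{K} = \mc{O}_{T^*\mc{B}} \Lotimes_{\Sym\mf{r}} \mb{C}$. The filtered module $(\mc{K}, F')$ is self-dual up to a shift of the filtration.
\end{lem}
\begin{proof}
The symbols of a basis of $\mf{r}$ are $n$ functions on $T^*\mc{B}$. They cut out the union of the conormal bundles of the orbits, which has codimension $n$, so they form a regular sequence. The Chevalley-Eilenberg complex $\mc{D}_0 \otimes \wedge^\bullet\mf{r} \otimes \mb{C}_{-\nu}$ is thus a filtered resolution of $\mc{K}$, and its associated graded is the Koszul complex.

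For the same reason, the dual complex is a filtered resolution of its top cohomology. This is the right module
\[ \mc{D}_0 \Big/ \sum_{x \in \mf{r}} \bigl(x + \nu(x) - \tr\ad_\mf{r}(x)\bigr)\mc{D}_0 = \mc{D}_0 \Big/ \sum_{x \in \mf{r}} (x - \nu(x))\mc{D}_0. \]
The transpose anti-automorphism of $\mc{D}_0$ sends $x$ to $-x$, and so turns this module into $\mc{K}$.
\end{proof}

\begin{lem} \label{lem:clean}
We have $\mc{K} = j_*\mc{O}_\Omega\kappa = j_!\mc{O}_\Omega\kappa$. In particular, $\mc{K}$ is irreducible.
\end{lem}
\begin{proof}
Let $b$ be as in \eqref{eq:points} with $J \neq \Pi$, and let $h \in \mf{t}$ be the fundamental coweight of a simple root outside $J$. Then $h$ fixes $b$, and it acts near $b$ as it does near $wB$. The derived fiber of $\mc{K}$ at $b$ is the Lie algebra homology computed by
\[ (\mb{C}_b \otimes_\mc{O} \mc{D}_0) \otimes \wedge^\bullet\mf{r} \otimes \mb{C}_{-\nu}. \]
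The element $h \in \mf{r}$ acts by zero on homology. On the three tensor factors it acts locally finitely, with eigenvalues in $\pm(w\rho_N)(h) + \mb{Z}$, in $\mb{Z}$, and equal to $\frac12 - \rho_N(h)$, respectively. Since $\pm w\rho_N - \rho_N$ lies in the root lattice, all eigenvalues on the complex lie in $\frac12 + \mb{Z}$. So the complex is acyclic.

Because $\mc{K}$ is weakly $R$-equivariant, its derived fibers vanish at every point outside $\Omega$. As it is holonomic, we get $\mc{K} = j_*j^*\mc{K}$. The second equality follows by self-duality.
\end{proof}

\begin{lem} \label{lem:integrable}
The density $|\kappa|^2 = |\Delta|^{-1}$ is integrable on $\mc{B}$.
\end{lem}
\begin{proof}
We first factor $\Delta$. For $\alpha \in \Pi$, let $e_\alpha$ be a highest weight vector in the corresponding fundamental representation, viewed as a section of a line bundle on $\mc{B}$, and let $e_\alpha' = s_\alpha e_\alpha$. The product $\prod_\alpha e_\alpha$ is a section of $\mc{O}(\rho)$ whose divisor $D$ is the complement of the big cell. On the big cell, identified with $N$, the ratio $e'_\alpha/e_\alpha$ is a non-zero multiple of $z_\alpha$, and $\Delta$ has the same divisor as $\prod_\alpha z_\alpha$. Units on the big cell are constant, so $\Delta$ is a multiple of $\prod_\alpha e_\alpha e'_\alpha$.

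Split $\Pi$ into two sets $\Pi_1$, $\Pi_2$, each consisting of mutually orthogonal roots, and put $w_l = \prod_{\alpha \in \Pi_l} s_\alpha$. Then $w_le_\alpha$ is proportional to $e'_\alpha$ for $\alpha \in \Pi_l$ and to $e_\alpha$ otherwise. Hence
\[ \operatorname{div}\Delta = w_1D + w_2D. \]

Next let $\phi \colon Z \to \mc{B}$ be a Bott-Samelson resolution for the longest element. It is $B$-equivariant and is an isomorphism over the big cell, whose complement $\partial Z$ has simple normal crossings. Moreover $\omega_Z(\partial Z) \cong \phi^*\mc{O}(-\rho) \cong \phi^*(\omega_\mc{B}(D))$ by \cite[Proposition 2.2.2]{BK}. Again because units on the big cell are constant, we have $K_Z + \partial Z = \phi^*(K_\mc{B} + D)$ as divisors. So $(\mc{B}, D)$ is log canonical. Its log canonical centers are images of strata of $\partial Z$, and are therefore $B$-stable.

Now let $E$ be a prime divisor on a log resolution of $\operatorname{div}\Delta$, with log discrepancy $a_E$ over $\mc{B}$. We have shown that $\ord_E(w_lD) \leq a_E$, and that equality forces the image of $E$ in $\mc{B}$ to be stable under $w_lBw_l^{-1}$. Between them, these two Borel subgroups contain the root subgroups of $\pm\alpha$ for all $\alpha \in \Pi$, so they generate $G$. Equality therefore cannot hold for both values of $l$. Thus $\ord_E\Delta < 2a_E$ for all $E$, which is the condition for $|\Delta|^{-1}$ to be integrable.
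\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:koszul}]
By Lemma \ref{lem:clean}, $\mc{K} = j_{!*}\mc{O}_\Omega\kappa$ has a standard Hodge filtration $F$. By Lemma \ref{lem:integrable} and (H4), we have $\kappa \in F_0\mc{K}$, so the identity is a filtered map $(\mc{K}, F') \to (\mc{K}, F)$. Both sides are self-dual up to a shift, by Lemma \ref{lem:resolution} and (H2). The two shifts are equal, because $F = F'$ on $\Omega$. Dualizing, we obtain a non-zero filtered map $(\mc{K}, F) \to (\mc{K}, F')$. It is a scalar, since $\mc{K}$ is irreducible. So $F = F'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vanishing}}

Let $\mc{M} \in \mhm(\mc{D}_0)$. After conjugating $\mf{r}$, we may apply (H3) to $\mc{M} \otimes \mc{K}$. Then $\mc{P} = \mc{M} \otimes \mc{K} \otimes \omega_\mc{B}^{-1}$ is an untwisted mixed Hodge module. As a sheaf, it is the direct image of its restriction to the affine variety $\Omega$. So $\mb{H}^i(\mc{B}, \DR\mc{P}) = 0$ for $i > 0$, and by (H1) the same holds for $\Gr^F\DR\mc{P}$.

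Write $\mc{A} = \Sym\mc{T}_\mc{B}$. Up to a shift of the grading, Theorem \ref{thm:koszul} gives
\[ \Gr^F\DR\mc{P} = \bigl(\Gr^F\mc{M} \Lotimes_\mc{O} \Gr^F\mc{K}\bigr) \Lotimes_\mc{A} \mc{O} \cong \Gr^F\mc{M} \Lotimes_\mc{A} \Gr^F\mc{K} = \Gr^F\mc{M} \Lotimes_{\Sym\mf{r}} \mb{C}. \]
For the middle isomorphism, note that $\mc{T}_\mc{B}$ acts on the tensor product over $\mc{O}$ by the Leibniz rule, and that $\Gr^F\mc{K}$ is invariant under the antipodal map of $T^*\mc{B}$.

Let $i$ be the largest integer with $A = \mrm{H}^i(\mc{B}, \Gr^F\mc{M}) \neq 0$, if there is one. Then $\mb{H}^i(\mc{B}, \Gr^F\DR\mc{P}) = A/\mf{r}A$. This is non-zero, because $A$ is a graded $\Sym\mf{r}$-module whose degrees are bounded below. Hence $i = 0$, and Theorem \ref{thm:vanishing} is proved. \qed

\section{The Harish-Chandra setting} \label{sec:hc}

In this section, we introduce the Hodge and signature characters and reduce Theorem \ref{thm:main} to an identity between them.

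\subsection{Equivariant Hodge modules} \label{subsec:equivariant}

From now on, $U_\mb{R}$ is the $\theta$-stable compact form whose pre-image in $G_\mb{R}$ is the maximal compact subgroup $K_\mb{R} \subset K$. The involution $\theta$ acts on $\mc{B}$, and acts on $H$ by an involution $\delta$ preserving the positive roots. Fix a lift of $\theta$ to an involution of $\tilde{\mc{B}}$; for example, write $\tilde{\mc{B}} = G/N$ with $N$ stable under $\theta$. Then $K' = K \times \{1, \theta\}$ acts on $\tilde{\mc{B}}$. For $\delta\lambda = \lambda$, we write $\mhm(\mc{D}_\lambda, K')$ for the equivariant category. Polarizations in this category are understood to be $K'$-invariant. The global sections of its objects are admissible $(\mf{g}, K)$-modules with an involution $\theta$.

The group $K$ has finitely many orbits on $\mc{B}$. The Hodge bundles of an equivariant variation of Hodge structure on a $K \times H$-orbit in $\tilde{\mc{B}}$ are stable under the group, and hence flat. So every polarized object is an orthogonal sum of Hodge twists of standard objects $j_{!*}\gamma$, with $\gamma$ an irreducible equivariant unitary local system on a $K'$-orbit. In particular, Lemma \ref{lem:nondegenerate} applies to all of them.

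For a $K$-orbit $Q$ and $x \in Q$, choose a $\theta$-stable maximal torus in $B_x$ and identify it with $H$. This gives an involution $\theta_Q$ of $H$ that depends only on $Q$. By transport of structure $\theta_{\theta(Q)} = \delta\theta_Q\delta$, so $\theta_Q$ commutes with $\delta$ when $\theta(Q) = Q$.

\subsection{Hodge and signature characters}

For a $K$-module $V$ and an irreducible representation $\tau$ of $K$, write $V_\tau = \Hom_K(\tau, V)$. Let $\lambda = \delta\lambda$ be dominant, let $\mc{M} \in \mhm(\mc{D}_\lambda, K')$, and put $V = \Gamma(\mc{M})$. The \emph{Hodge character} of $\mc{M}$ is the formal sum
\[ \hod(\mc{M}) = \sum_\tau \sum_p (-1)^p \tr\bigl(\theta, \Gr^F_pV_\tau\bigr)\,[\tau]. \]
It is additive in exact sequences by Theorem \ref{thm:vanishing}.

Suppose that $\mc{M}$ has a polarization $S$. The density $\eta_\lambda$ is $\theta$-invariant, so $\theta$ is an isometric involution of $V$. Therefore
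\[ \langle u, v \rangle = \Gamma(S)(\theta u, v) \]
is a non-degenerate $(\mf{g}_\mb{R}, K_\mb{R})$-invariant Hermitian form. The \emph{signature character} $\sig(\mc{M})$ is the formal sum whose coefficient at $[\tau]$ is the signature of this form on $V_\tau$.

\begin{thm} \label{thm:index}
Let $\lambda = \delta\lambda$ be dominant and let $\mc{M} \in \mhm(\mc{D}_\lambda, K')$ be polarized of weight $w$. Then the \emph{defect}
\[ d(\mc{M}) = \sig(\mc{M}) - (-1)^{n - w}\hod(\mc{M}) \]
is zero.
\end{thm}

This is the part of \cite[Theorem 1.9]{DV} that is needed for unitarity. We prove it in \S\ref{sec:proof}.

\begin{proof}[Proof of Theorem \ref{thm:main} modulo Theorem \ref{thm:index}]
Write $V = \Gamma(\mc{M})$, where $\mc{M} = j_{!*}\gamma$ is irreducible with its standard Hodge structure and $\lambda$ is dominant. The form $\Gamma(S)$ and the given $\mf{g}_\mb{R}$-invariant form both identify $V$ with its $K$-finite Hermitian dual. Comparing them gives an isomorphism $V \cong \theta^*V$. By the uniqueness of $\lambda$ and $\mc{M}$, we have $\delta\lambda = \lambda$ and $\theta^*\mc{M} \cong \mc{M}$.

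Scale this isomorphism to be an involution. It comes from an isomorphism of local systems, so it preserves the standard Hodge filtration. It multiplies $S$ by a positive scalar, which must be $1$. Thus $\mc{M}$ is a polarized object of $\mhm(\mc{D}_\lambda, K')$, and $\theta$ preserves $F_\bullet V$.

The invariant form on $V$ is unique up to a real scalar. So $V$ is unitary if and only if $\sig(\mc{M}) = \pm\sum_\tau (\dim V_\tau)[\tau]$. By Theorem \ref{thm:index}, this holds if and only if $\hod(\mc{M}) = \pm\sum_\tau (\dim V_\tau)[\tau]$. The coefficient of $[\tau]$ in $\hod(\mc{M})$ is the trace of the involution $(-1)^p\theta$ on $\bigoplus_p\Gr^F_pV_\tau$. So the last condition says that this involution is $+1$ on all of $\Gr^FV$, or $-1$ on all of $\Gr^FV$.
\end{proof}

\section{Deformations and wall crossing} \label{sec:walls}

In this section, we show that the defect is unchanged by deformation. Let $j \colon Q \to \mc{B}$ be a $\theta$-stable $K$-orbit, and let $\gamma$ be a $K'$-equivariant unitary local system on $Q$ with twist $\lambda - \rho$. Let $f \in \mrm{H}^0(\bar{Q}, \mc{O}(\mu))$ be a $K'$-invariant section with no zeros on $Q$. We do not require $f$ to vanish on the whole boundary. Put
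\[ \mc{M}_a = j_{!*}f^a\gamma \in \mhm(\mc{D}_{\lambda + a\mu}, K'), \qquad I = \{a \in \mb{R} \mid \lambda + a\mu \text{ is dominant}\}. \]

\begin{prop} \label{prop:walls}
Assume that Theorem \ref{thm:index} holds for modules whose support has dimension less than $\dim Q$. Then $d(\mc{M}_a)$ is constant on the interval $I$.
\end{prop}

\subsection{Lattices}

Let $\iota$ be the inclusion into $\mc{B}$ of the complement of the zero set of $f$, and let $\mc{N} = \iota^*\mc{M}_0$. Then $\mc{M}_a = \iota_{!*}f^a\mc{N}$. For a variable $s$, consider
\[ \mc{J} = \iota_\bullet(f^s\mc{N}[s]), \qquad F_p\mc{J} = \iota_\bullet\Bigl(\sum_{k \geq 0} s^kf^sF_{p-k}\mc{N}\Bigr). \]
To define this, work locally on $\tilde{\mc{B}}$ and extend $f$ to a function there. Then $\mc{J}$ is the direct image of $\iota_*\mc{N}$ under the graph embedding $t = f$, with $s = -\partial_tt$, so it does not depend on the extension.

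Let $V^\bullet\mc{J}$ be the $V$-filtration along $t = 0$. It is decreasing, has a discrete set of jumps, and is indexed so that $s + \alpha$ is nilpotent on $\Gr_V^\alpha$. It is canonical, so it descends to $\mc{B}$ and is stable under $K'$. Put
\[ \mc{V}^a_! = V^{>-a}\mc{J} \ \subset\ \mc{V}^a_* = V^{\geq -a}\mc{J}, \]
with the filtrations induced from $F_\bullet\mc{J}$. For small $\epsilon > 0$, we have
\begin{equation} \label{eq:discrete}
\mc{V}_!^{\epsilon} = \mc{V}_*^{\epsilon} = \mc{V}_*^0, \qquad \mc{V}_!^{-\epsilon} = \mc{V}_*^{-\epsilon} = \mc{V}_!^0.
\end{equation}
The next lemma is known (see \cite[\S 3.3]{DV} and \cite[Corollary 1.2]{DY}), and we include its proof.

\begin{lem} \label{lem:lattices}
For $? \in \{!, *\}$ and all $a$ and $p$, there is an exact sequence
\[ 0 \to F_{p-1}\mc{V}^a_? \xrightarrow{\,s - a\,} F_p\mc{V}^a_? \to F_p\,\iota_?f^a\mc{N} \to 0. \]
\end{lem}
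\begin{proof}
Replacing $\mc{N}$ by $f^a\mc{N}$, we may take $a = 0$. Let $\mc{D}$ denote the differential operators on the target of the graph embedding. By the definition of the extension functors \cite[Chapter 11]{SS}, the direct image of $\iota_?\mc{N}$ under this embedding is $\mc{D} \otimes_{V^0\mc{D}} \mc{V}^0_?$, with the tensor product filtration. We recover $\iota_?\mc{N}$ by projecting away $t$, that is, as the cokernel of $\partial_t$ with the quotient filtration. The index shifts in these two direct images cancel. Since $\mc{D}/\partial_t\mc{D} = V^0\mc{D}/sV^0\mc{D}$ as filtered right $V^0\mc{D}$-modules, the cokernel is $\mc{V}^0_?/s\mc{V}^0_?$ with the quotient filtration. Finally, multiplication by $s$ is injective on $\mc{J}$, and $su \in F_p\mc{J}$ implies $u \in F_{p-1}\mc{J}$.
\end{proof}

\subsection{The Jantzen filtration}

Write $\mc{V}_? = \mc{V}^0_?$. The quotient $\mc{V}_*/\mc{V}_!$ is killed by a power of $s$, and $\mc{V}_?/s^l\mc{V}_? = \iota_?(f^s\mc{N}[s]/s^l)$ for all $l$. For $k \geq 0$, the Jantzen filtrations are defined by letting $J_{-k}\,\iota_!\mc{N}$ be the image of $\mc{V}_! \cap s^k\mc{V}_*$ and $J_k\,\iota_*\mc{N}$ the image of $s^{-k}\mc{V}_! \cap \mc{V}_*$. Set $\mc{M}^{(k)} = \Gr^J_{-k}\iota_!\mc{N}$. Then $\mc{M}^{(0)} = \mc{M}_0$, and for $k > 0$ the module $\mc{M}^{(k)}$ is supported on $\bar{Q} \setminus Q$.

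The pairing $|f|^{2s}S$ extends to a pairing $S_s$ on $\mc{J}$, with values in distributions depending meromorphically on $s$. It has no pole at $s = 0$ on $\mc{V}_! \times \mc{V}_*$. At small real $a \neq 0$, it specializes to the polarization of $\mc{M}_a$. We use the following theorem, which expresses Saito's polarization of nearby cycles in these terms. It holds for any polarized Hodge module on the complement of a principal divisor, and can be applied locally.

\begin{thm}[{\cite{BB2}, \cite[\S 3.3, Theorem 3.2]{DV1}}] \label{thm:jantzen}
Let $w$ be the weight of $\mc{N}$. The Jantzen filtrations are filtrations by mixed Hodge submodules, and $s^k$ induces an isomorphism $\Gr^J_k\iota_*\mc{N} \cong \mc{M}^{(k)}(-k)$. The module $\mc{M}^{(k)}$ is pure of weight $w - k$, and the value of $s^{-k}S_s$ at $s = 0$ induces a polarization on it.
\end{thm}

\subsection{Proof of Proposition \ref{prop:walls}}

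We show that each coefficient of $d(\mc{M}_a)$ is locally constant on $I$. After translating the parameter, it suffices to assume $0 \in I$ and to compare $a = 0$ with small $a = \pm\epsilon \in I$.

We begin with the Hodge character. By Theorem \ref{thm:vanishing}, Lemma \ref{lem:lattices} and induction on $p$, the sheaves $F_p\mc{V}^a_?$ have no higher cohomology for $a \in I$. Hence
\begin{equation} \label{eq:sections}
\Gamma(F_p\,\iota_?f^a\mc{N}) = \Gamma(F_p\mc{V}^a_?)\big/(s - a)\Gamma(F_{p-1}\mc{V}^a_?).
\end{equation}
As a $K'$-module, the right hand side depends on $a$ only through $\mc{V}^a_?$. So \eqref{eq:discrete} gives $\hod(\mc{M}_\epsilon) = \hod(\iota_*\mc{N})$ and $\hod(\mc{M}_{-\epsilon}) = \hod(\iota_!\mc{N})$. By additivity and Theorem \ref{thm:jantzen},
\begin{equation} \label{eq:hodge jump}
\hod(\mc{M}_{\pm\epsilon}) = \sum_{k \geq 0} (\mp 1)^k\hod(\mc{M}^{(k)}).
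\end{equation}

Next we consider the signature. Fix $\tau$ and put $W_? = \Gamma(\mc{V}_?)_\tau$. This is a torsion-free $\mb{C}[s]$-module. By \eqref{eq:sections}, it is generated by lifts of a filtered basis of the finite dimensional space $\Gamma(\iota_?\mc{N})_\tau$, so it is free of finite rank. For small $a \neq 0$, we have $W_!/(s - a)W_! = \Gamma(\mc{M}_a)_\tau$. Choose a basis $v_l$ of $W_*$ such that the elements $v_l' = s^{k_l}v_l$ form a basis of $W_!$.

Any submodule of $\mc{V}_*$ that contains $s^r\mc{V}_*$ for some $r$ is an extension of $\mc{D}_\lambda$-modules by $s^r\mc{V}_*$, so it has no higher cohomology. Therefore $\Gamma$ commutes with the formation of the Jantzen filtration. The $v'_l$ with $k_l = k$ thus give a basis of $\Gamma(\mc{M}^{(k)})_\tau$.

Integrating $S_s(\theta\,\cdot, \bar{\cdot})$ against $\eta_{\lambda + s\mu}$ gives a form $\langle\,,\rangle_s$ on $W_*$ that is meromorphic in $s$ and has no pole at $0$ on $W_! \times W_*$. Hence
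\[ \langle v'_l, v'_m \rangle_s = O\bigl(s^{\max(k_l, k_m)}\bigr). \]
Take the Gram matrix of the vectors $|s|^{-k_l/2}v'_l$ and let $s \to 0^\pm$. The limit is block diagonal, and its $k$th block is $(\pm 1)^k$ times the form on $\Gamma(\mc{M}^{(k)})_\tau$. It is non-degenerate by Lemma \ref{lem:nondegenerate}. So for $\epsilon$ small, depending on $\tau$, the identity
\begin{equation} \label{eq:signature jump}
\sig(\mc{M}_{\pm\epsilon}) = \sum_{k \geq 0} (\pm 1)^k\sig(\mc{M}^{(k)})
\end{equation}
holds at the coefficient of $[\tau]$.

Since $\mc{M}^{(k)}$ has weight $w - k$, equations \eqref{eq:hodge jump} and \eqref{eq:signature jump} combine to give $d(\mc{M}_{\pm\epsilon}) = \sum_k (\pm 1)^k d(\mc{M}^{(k)})$ at this coefficient. The terms with $k > 0$ vanish by hypothesis, leaving $d(\mc{M}_0)$. \qed

\section{Proof of the character identity} \label{sec:proof}

In this section, we prove Theorem \ref{thm:index} by induction on $\dim G$ and, for fixed $G$, on the dimension of the support. In particular, Proposition \ref{prop:walls} is available.

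A Hodge twist of type $(p, q)$ multiplies both terms of the defect by $(-1)^q$. By \S\ref{subsec:equivariant}, we may therefore assume that $\mc{M}$ is $K'$-irreducible with its standard Hodge structure. If $\mc{M}$ is not $K$-irreducible, it is the orthogonal sum of two non-isomorphic submodules exchanged by $\theta$. Then all traces of $\theta$ vanish and $\langle\,,\rangle$ is hyperbolic, so both characters are zero.

We are left with $\mc{M} = j_{!*}\gamma$, where $j \colon Q \to \mc{B}$ is a $\theta$-stable $K$-orbit. Here $n - w = c = \codim Q$. A simple root $\alpha$ is \emph{real} if $\theta_Q\alpha = -\alpha$. We call it a \emph{complex descent} if $\theta_Q\alpha$ is negative and different from $-\alpha$. We distinguish three cases.

\subsection{Orbits with a complex descent} \label{subsec:descent}

We need two lemmas, both standard. The first is a variant of a construction in \cite[\S 3.5]{BB2}.

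\begin{lem} \label{lem:equations}
Let $\xi$ be a dominant character with $\delta\xi = \xi$. Then $\mc{O}(2\xi - 2\theta_Q\xi)$ has a $K'$-invariant section over $\bar{Q}$ with no zeros on $Q$.
\end{lem}
\begin{proof}
Let $\ell_x \subset E = \Gamma(\mc{O}(\xi))^*$ be the fiber of $\mc{O}(-\xi)$ at $x$. For $x \in Q$, the pairs $(x, \theta x)$ all lie in one $G$-orbit. So there is a $G$-homogeneous subbundle $\mc{E} \subset E \otimes \mc{O}$ whose fiber at $\theta x$ is the $B_{\theta x}$-module generated by $\ell_x$. Let $\mc{E}'$ be its quotient by the action of the unipotent radicals. This is a line bundle, and $\ell_x \to \mc{E}'_{\theta x}$ is an isomorphism for $x \in Q$.

The inclusion $\ell_x \subset \mc{E}_{\theta x}$ is a closed condition, so it persists on $\bar{Q}$. We obtain a $K$-invariant section $f_0$ of $\mc{O}(\xi) \otimes \theta^*\mc{E}'$ over $\bar{Q}$ with no zeros on $Q$. A $\theta$-stable maximal torus of $B_x$ acts on $\mc{E}'_{\theta x} \cong \ell_x$ by $-\xi$, so $\theta^*\mc{E}' \cong \mc{O}(-\theta_Q\xi)$. Since $\delta$ commutes with $\theta_Q$, we may take $f_0 \cdot \theta^*f_0$.
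\end{proof}

\begin{lem} \label{lem:no sections}
If $\langle \lambda, \check\alpha \rangle = 0$ for some complex descent $\alpha$, then $\Gamma(\mc{M}) = 0$.
\end{lem}
\begin{proof}
Let $\pi_\alpha$ be the $\mb{P}^1$-fibration of $\mc{B}$ attached to $\alpha$, and let $P_\alpha$ be the stabilizer of the fiber through $x \in Q$. The group $P_\alpha \cap \theta P_\alpha$ has $\alpha$ as a root, but not $-\alpha$. Also $\mf{k} \cap \mf{p}_\alpha$ contains $X_\alpha + \theta X_\alpha$, which acts on the fiber as the root vector $X_\alpha$ does. So $Q$ meets the fiber in an affine line.

The twist of $\gamma \otimes \mc{O}(\rho)$ is $\lambda$, which comes from the base of $\pi_\alpha$. Since the affine line is simply connected, $\gamma \otimes \mc{O}(\rho)$ is pulled back from $\pi_\alpha(Q)$. Hence $\mc{M} \otimes \mc{O}(\rho)$ is pulled back along $\pi_\alpha$. As $\mc{O}(-\rho)$ has degree $-1$ on the fibers, $\pi_{\alpha\bullet}\mc{M} = 0$.
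\end{proof}

Suppose now that $Q$ has a complex descent. Write $\lambda = \sum_l a_l\xi_l$, where $a_l \geq 0$ and the $\xi_l$ are $\delta$-invariant dominant characters. Move $\xi = \sum_l b_l\xi_l$ from $0$ to $\lambda$ by increasing the $b_l$ from $0$ to $a_l$, one at a time. By Lemma \ref{lem:equations}, this gives a sequence of deformations as in \S\ref{sec:walls}, along which the infinitesimal character is
\[ \lambda_\xi = \lambda - \tfrac12(\xi - \theta_Q\xi) = (\lambda - \xi) + \tfrac12(\xi + \theta_Q\xi). \]
Both $\xi$ and $\lambda - \xi$ are dominant. So $\langle \lambda_\xi, \check\alpha \rangle \geq 0$ for each simple root $\alpha$ that is real or has $\theta_Q\alpha$ positive. Thus $\lambda_\xi$ stays dominant up to the first time that it is orthogonal to a complex descent.

Such a time exists. Otherwise the endpoint $\lambda'$ would be dominant, fixed by $\theta_Q$, and positive on a complex descent $\alpha$, although $\langle \lambda', \check\alpha \rangle = \langle \lambda', \theta_Q\check\alpha \rangle \leq 0$. At that time the defect is zero by Lemma \ref{lem:no sections}. By Proposition \ref{prop:walls}, $d(\mc{M}) = 0$.

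\subsection{The open orbit of a split group} \label{subsec:split}

Suppose that all simple roots are real. Then $\mf{k} \cap [\mf{g}, \mf{g}]$ has dimension $n$, and $Q$ is the open orbit. Wedging a basis of this Lie algebra gives a section of $\omega_\mc{B}^{-1}$ that vanishes exactly outside $Q$ and on which $K'$ acts by signs. Let $f \in \Gamma(\mc{O}(4\rho))$ be its square. By Proposition \ref{prop:walls}, $d(\mc{M}) = d(j_{!*}f^a\gamma)$ for all $a \geq 0$.

Fix $\tau$. Since $Q$ is homogeneous, $\Gamma(Q, \gamma)_\tau$ is finite dimensional. The norm of an algebraic section of $\gamma$ is bounded by a negative power of the norm of $f$. So for $a \gg 0$, all $\tau$-isotypic sections of $f^a\gamma$ are square-integrable. By (H4), the whole space $\Gamma(j_{!*}f^a\gamma)_\tau$ then lies in $F_0$, and $\Gamma(S)$ is positive definite on it. The coefficients of $[\tau]$ in $\sig$ and $\hod$ are therefore both equal to the trace of $\theta$ on this space. Hence $d(\mc{M}) = 0$.

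\subsection{Orbits lying over a closed orbit} \label{subsec:induced}

Finally, suppose that $Q$ has no complex descent and that some simple root is not real. Let $\pi \colon \mc{B} \to \mc{P}$ be the projection to the partial flag variety attached to the real simple roots. Fix $y \in \pi(Q)$, with stabilizer $P \neq G$. Since $\theta_Q$ sends each non-real simple root to a positive root, it preserves the set of roots of $P$. So $P$ is $\theta$-stable.

It follows that $Y = \pi(Q)$ is a closed $K$-orbit, fixed pointwise by $\theta$. Let $m = \dim Y$. Let $L \subset P$ be the Levi factor with compact form $U_\mb{R} \cap P$, and let $K_L$ be its pre-image in $K$. Then $Y = K_\mb{R}/(K_\mb{R} \cap K_L)$, the fiber $\pi^{-1}(y)$ is the flag variety $\mc{B}_L$, and Theorem \ref{thm:index} holds for $(L, K_L)$ by induction.

Restrict $\gamma$ to $Q \cap \mc{B}_L$. Let $\mc{M}_L$ and $\mc{M}_y$ be its intermediate extensions to $\mc{B}_L$ and to $\mc{B}$, with their standard Hodge structures. The infinitesimal character $\lambda - \rho + \rho_L$ of $\mc{M}_L$ is dominant for $L$. The support of $\mc{M}_y$ has codimension $c + m$. Put $X = \Gamma(\mc{M}_y)$, and define $\hod(X)$ and $\sig(X)$ as before, using $K_L$ in place of $K$.

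\begin{lem} \label{lem:verma}
The $K_L$-module $X$ is admissible, and $\sig(X) = (-1)^{c+m}\hod(X)$.
\end{lem}
\begin{proof}
Let $\mf{v}$ be the nilradical opposite to $P$, identified with the big cell $\exp(\mf{v})y$ of $\mc{P}$. Over this cell, $\mc{B}$ is $\mf{v} \times \mc{B}_L$, and $\mc{M}_y$ is the external product of the delta module at $0$ with $\mc{M}_L$. So
\[ X = \Sym\mf{v} \otimes \det\mf{v} \otimes \Gamma(\mc{M}_L), \]
with the tensor product filtration, in which $\Sym^k\mf{v} \otimes \det\mf{v}$ has degree $k + \dim\mf{v}$. The sum of the coroots of $\mf{v}$ lies in $\mf{k}$ and is central in $\mf{l}$. It acts on $\mf{v}$ with positive eigenvalues and on $\Gamma(\mc{M}_L)$ by a scalar. So $X$ is admissible. Let $A_k$ be the virtual $K_L$-module given by the $+1$ eigenspace minus the $-1$ eigenspace of $\theta$ on $\Sym^k\mf{v} \otimes \det\mf{v}$. Then
\begin{equation} \label{eq:verma hodge}
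\hod(X) = (-1)^{\dim\mf{v}}\sum_k (-1)^kA_k \cdot \hod(\mc{M}_L).
\end{equation}

Let $g$ be the extremal weight section of the ample bundle $\omega_\mc{P}^{-1} = \mc{O}(\xi)$ that has no zeros on the big cell, with norm $1$ at $y$. Its squared norm is $e^{-\varphi}$, where $\varphi(z) = |z|^2 + O(|z|^3)$ for a Hermitian metric on $\mf{v}$. The function $\varphi$ is invariant under $U_\mb{R} \cap L$ and $\theta$. For $t \geq 0$, the module $g^t\mc{M}_y \in \mhm(\mc{D}_{\lambda + t\xi})$ has the same space of global sections $X$, with the form
\[ \Gamma(S)_t(u, v) = \int_\mc{B} S(u, \bar{v})\,e^{-t\varphi}\eta_\lambda. \]
This form is non-degenerate by Lemma \ref{lem:nondegenerate}. So the signature of $\Gamma(S)_t(\theta\,\cdot, \cdot)$ on each $K_L$-type does not depend on $t$.

We compute this signature as $t \to \infty$. Take orthonormal coordinates $z$ on $\mf{v}$, multi-indices $\mathbf{a}$ and $\mathbf{b}$, and $u, v \in \Gamma(\mc{M}_L)$. Substituting $z/\sqrt{t}$ for $z$, we find that, up to a fixed positive constant,
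\[ t^{-(|\mathbf{a}| + |\mathbf{b}|)/2}\,\Gamma(S)_t(\partial^\mathbf{a} \otimes u, \partial^\mathbf{b} \otimes v) \longrightarrow (-1)^{|\mathbf{a}| + |\mathbf{b}|}\bigl(\partial^\mathbf{a}\bar\partial^\mathbf{b}e^{-|z|^2}\bigr)(0) \cdot \Gamma(S_L)(u, v), \]
where $S_L$ is the polarization of $\mc{M}_L$. The coefficient on the right is $(-1)^{|\mathbf{a}|}\mathbf{a}!$ if $\mathbf{a} = \mathbf{b}$ and is zero otherwise. The limit is non-degenerate, so
\[ \sig(X) = \sum_k (-1)^kA_k \cdot \sig(\mc{M}_L). \]
The lemma follows from this, \eqref{eq:verma hodge}, and Theorem \ref{thm:index} for $\mc{M}_L$, whose support has codimension $c + m - \dim\mf{v}$ in $\mc{B}_L$.
\end{proof}

Let $\wedge^{a,b}$ be the space of $(a, b)$-forms on $Y$ at $y$, and set $\Lambda = \sum_{a,b}(-1)^b[\wedge^{a,b}]$. Write $(\,,)$ for the multiplicity pairing on characters of $K_L$. The last step is a Hodge index theorem with coefficients.

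\begin{lem} \label{lem:hodge index}
The coefficient of $[\tau]$ in $\hod(\mc{M})$ is $(-1)^m(\tau, \Lambda \cdot \hod(X))$. The coefficient of $[\tau]$ in $\sig(\mc{M})$ is $(\tau, \Lambda \cdot \sig(X))$.
\end{lem}
\begin{proof}
Let $\tilde{\mc{M}}$ be the intermediate extension of $\gamma$ along $Q \to Y \times \mc{B}$, $x \mapsto (\pi(x), x)$. The projection to $\mc{B}$ embeds its support, so its direct image is the polarized Hodge module $\mc{M}$. On the other hand, $\tilde{\mc{M}}$ is the $K$-homogeneous family over $Y$ with fiber $\mc{M}_y$. Its sheaf-theoretic direct image to $Y$ is thus a filtered homogeneous bundle $\mc{X}$ with fiber $X$. The higher direct images of each $F_p\tilde{\mc{M}}$ vanish by Theorem \ref{thm:vanishing}. The bundle $\mc{X}$ has a flat connection. Integration over $\mc{B}$ against $\eta_\lambda$ gives it a flat $K_\mb{R}$-invariant Hermitian form, which at $y$ is the form on $X$. By (H1),
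\begin{equation} \label{eq:de rham}
\mrm{R}\Gamma(\mc{B}, F_p\mc{M}) = \mrm{R}\Gamma\bigl(Y, F_p\mc{X} \to \Omega^1_Y \otimes F_{p+1}\mc{X} \to \cdots \to \Omega^m_Y \otimes F_{p+m}\mc{X}\bigr)[m].
\end{equation}

We compute the right hand side using smooth forms. By Frobenius reciprocity, the multiplicity space of $\tau$ in the smooth de Rham complex of $\mc{X}$ is the finite dimensional complex
\[ C^k = \bigoplus_{a + b = k} \Hom_{K_L}(\tau, \wedge^{a,b} \otimes X). \]
It is filtered by using $F_{p+a}X$ in the $(a, b)$ summand, and $\theta$ acts on it through $X$ alone. By \eqref{eq:de rham} and Theorem \ref{thm:vanishing}, $\Gr^F_pC$ has cohomology $\Gr^F_p\Gamma(\mc{M})_\tau$, concentrated in degree $m$. So the coefficient of $[\tau]$ in $\hod(\mc{M})$ is
\[ \sum_{p, a, b} (-1)^{p + a + b - m}\tr\bigl(\theta, \Hom_{K_L}(\tau, \wedge^{a,b} \otimes \Gr^F_{p+a}X)\bigr) = (-1)^m(\tau, \Lambda \cdot \hod(X)). \]

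For the signature, combine the form $\langle\,,\rangle$ on $\mc{X}$ with the wedge product to get perfect pairings
\begin{equation} \label{eq:cup}
C^k \times C^{2m-k} \to \mb{C}, \qquad (u, v) \mapsto (\sqrt{-1})^{m^2}\int_Y \langle u \wedge v \rangle.
\end{equation}
By (H1) and Fubini's theorem, the induced form on $\mrm{H}^m(C) = \Gamma(\mc{M})_\tau$ is a constant multiple of $\langle\,,\rangle$. The constant is that of the normalization of the direct image of the polarization, and it is positive. Indeed, local sections of the lowest Hodge piece of $\mc{M}$ are represented by $(m, 0)$-forms with values in the lowest Hodge piece of $\tilde{\mc{M}}$. On these, $(\sqrt{-1})^{m^2}$ times the integral over $Y$ of the polarization of $\tilde{\mc{M}}$ is a positive measure by (H4), as is the polarization of $\mc{M}$.

By Stokes' theorem, the cocycles in $C^m$ form the orthogonal complement of the coboundaries. So $\mrm{H}^m(C)$ and $C^m$ have the same signature. The form on $C^m$ is induced by the tensor product of the form on $X$ and the wedge form on $\bigoplus_{a+b=m}\wedge^{a,b}$. It remains to check that the wedge form has signature character $\Lambda$, and it suffices to do so for the diagonal torus of the unitary group of $T_yY$.

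Let $dz_l$ have character $x_l$. The monomials containing exactly one of $dz_l$ and $d\bar{z}_l$ for each $l$ are mutually orthogonal, and each has one negative sign for every $d\bar{z}_l$ it contains. The other monomials pair off into hyperbolic planes. So the signature character is
\[ \prod_l (x_l - x_l^{-1}) = \prod_l (1 + x_l)(1 - x_l^{-1}) = \Lambda. \qedhere \]
\end{proof}

Lemmas \ref{lem:verma} and \ref{lem:hodge index} give $\sig(\mc{M}) = (-1)^c\hod(\mc{M})$. This settles the last case and completes the proof of Theorem \ref{thm:index}, and hence of Theorem \ref{thm:main}.

\begin{thebibliography}{ALTV}

\bibitem[ALTV]{ALTV} J. Adams, M. van Leeuwen, P. Trapa and D. Vogan, \emph{Unitary representations of real reductive groups}, Ast\'erisque 417 (2020).

\bibitem[ATV]{ATV} J. Adams, P. Trapa and D. Vogan, \emph{Computing Hodge filtrations}, unpublished manuscript.

\bibitem[BB1]{BB1} A. Beilinson and J. Bernstein, \emph{Localisation de $\mf{g}$-modules}, C. R. Acad. Sci. Paris 292 (1981), 15--18.

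\bibitem[BB2]{BB2} A. Beilinson and J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. 16 (1993), 1--50.

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[CNS]{CNS} A. Casta\~no Dom\'inguez, L. Narv\'aez Macarro and C. Sevenheck, \emph{Hodge ideals of free divisors}, arXiv:1912.09786.

\bibitem[DV]{DV} D. Davis and K. Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.

\bibitem[DV1]{DV1} D. Davis and K. Vilonen, \emph{Mixed Hodge modules and real groups}, Adv. Math. (2025), arXiv:2202.08797.

\bibitem[DV2]{DV2} D. Davis and K. Vilonen, \emph{Hodge filtrations on tempered Hodge modules}, arXiv:2206.09091.

\bibitem[DY]{DY} D. Davis and R. Yang, \emph{On the Hodge and $V$-filtrations of mixed Hodge modules}, arXiv:2503.16619.

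\bibitem[PS]{PS} M. Popa and C. Schnell, \emph{Generic vanishing theory via mixed Hodge modules}, Forum Math. Sigma 1 (2013), e1.

\bibitem[SS]{SS} C. Sabbah and C. Schnell, \emph{The MHM Project}, online book.

\bibitem[S1]{S1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.

\bibitem[S2]{S2} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[S3]{S3} M. Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. 52, Part 2 (1991), 509--517.

\bibitem[SV]{SV} W. Schmid and K. Vilonen, \emph{Hodge theory and unitary representations of reductive Lie groups}, in Frontiers of Mathematical Sciences, Int. Press, 2011, arXiv:1206.5547.

\bibitem[SY]{SY} C. Schnell and R. Yang, \emph{Hodge modules and singular Hermitian metrics}, Math. Z. 303 (2023).

\bibitem[V]{V} D. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. 120 (1984), 141--187.

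\bibitem[W]{W} N. Wallach, \emph{On the unitarizability of derived functor modules}, Invent. Math. 78 (1984), 131--141.

\end{thebibliography}

\end{document}
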